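\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Rb}{\overline{\RR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Noncommuting times and the spectral theorem]{Noncommuting times in slice regular semigroups and the spectral theorem on quaternionic Banach spaces}
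\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectral theorem and Stone's theorem hold on quaternionic Banach spaces, although they fail on complex ones. A densely defined right linear operator $A$ with real numerical range and with $\Id+A^2$ onto has a contractive continuous functional calculus, and it is the integral of a spectral measure if the space does not contain $c_0$. The result comes from extending the law of slice regular semigroups to noncommuting times: the products of a semigroup at arbitrary quaternionic times have, up to a factor $2$, the same bounds as its functional calculus on functions of exponential type. We also deduce that, on every Banach space, a group generator has a bounded $H^\infty$-calculus on a strip if and only if an associated quaternionic Cauchy problem is well posed for all continuous coefficients. The results hold for modules over the Clifford algebras $\RR_n$, $n\ge2$, as well.
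\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of noncommuting times}

By Stone's theorem \cite{Sto32}, the strongly continuous groups of isometries of a complex Hilbert space are the Fourier transforms of spectral measures. On Banach spaces this is false. Translations are isometries of $L^p(\RR)$, but for $p\ne2$ their generator has no continuous functional calculus, since not every function in $C_0(\RR)$ is a Fourier multiplier. On UMD spaces only a conditionally convergent substitute for the spectral measure survives \cite{BGM86}.

Quaternionic operator theory, motivated by \cite{BN36}, has so far followed the same pattern. The spectral theorem is known on quaternionic Hilbert spaces \cite{GMP13,ACK16} and on Clifford Hilbert modules \cite{CK22}. On Banach modules there is a theory of spectral operators, developed by Gantner \cite{Gan20} and recently by Huo, Sabadini and Xu \cite{HSX26}. There the existence of a spectral measure is a hypothesis, and the results are parallel to the complex ones.

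Semigroups of right linear operators were studied in \cite{CS11,GR16}. Ghiloni and Recupero \cite{GR18} then showed that the densely defined spherical sectorial operators, with the natural resolvent estimate, generate exactly the exponentially bounded \emph{slice regular semigroups}. These are functions $T$ of a quaternionic time which obey the law
\begin{equation}\label{eq:law}
T(p+q)=T(p)\odot_pT(q)\qquad\text{if }pq=qp,
\end{equation}
where $\odot$ is the slice product. Cauchy problems with slice regular coefficients in a quaternionic variable are treated in \cite{WQL26}. Two quaternions commute only if they lie in the same complex plane, so \eqref{eq:law} never relates different slices. Its right hand side, however, makes sense for all $p,q$ and can be iterated. We ask what these iterated products are and when they are bounded.

To state the problem, let $X$ be a quaternionic Banach space, that is, a right $\HH$-module with a complete norm such that $\|xq\|=\|x\||q|$. We identify $\CC$ with $\RR+\RR i\subseteq\HH$ and write $X_i$ for the resulting complex Banach space. Let $A$ be right linear, and suppose that $U(z)=e^{zA}$ exists on $X_i$ for $z$ in a cone $\Gamma$, which is a closed sector around the positive axis or the line $i\RR$. For $q=u^{-1}zu$ with $z\in\Gamma$ and $|u|=1$ put
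\[
E(q)x:=\big(U(z)(xu^{-1})\big)u .
\]
Thus $v(t)=E(tq)x$ solves $v'=(Av)q$. The products
\begin{equation}\label{eq:prod}
E(q_n)\cdots E(q_1)
\end{equation}
are the iterated slice products, except for the side on which the scalars act (Remark \ref{R:slice}). Over $\CC$ such a product is just $U(q_1+\dots+q_n)$. Over $\HH$ it carries much more information.

\subsection{A solution of the problem}

Let $r,\ell\ge0$ and $r+i\ell\in\Gamma$. Denote by $M(r,\ell)$ the supremum of the norms of the products \eqref{eq:prod} with $\sum\re q_m=r$ and $\sum|\im q_m|\le\ell$. Denote by $N(r,\ell)$ the supremum of $\|e^{rA}g(A)\|$, where $g$ is the Fourier transform of a measure on $[-\ell,\ell]$ and $|g|\le1$ on $\RR$.

\medskip
\noindent\textbf{Theorem H1.} \emph{We have $N(r,\ell)\le M(r,\ell)\le 2N(r,\ell)$.}
\medskip

It follows that the products of a bounded slice regular semigroup are uniformly bounded on every smaller spherical sector. On the boundary of the sector this can fail, even when the semigroup is bounded there.

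The main consequence of Theorem H1 is due to the fact that all the $E(q)$ are isometrically conjugate to the operators $U(z)$. Hence, if $U$ is contractive, then $M\le1$, and so $N\le1$. Define the \emph{numerical range} of $A$ by
\begin{equation}\label{eq:W}
W(A):=\{\varphi(Ax): x\in D(A),\ \|x\|=\|\varphi\|=\varphi(x)=1\}\subseteq\HH,
\end{equation}
where $\varphi:X\to\HH$ is right $\HH$-linear. We call $A$ \emph{self-adjoint} if it is densely defined, $W(A)\subseteq\RR$, and $\Id+A^2$ is onto. On Hilbert spaces this is the usual notion. Other examples are the multiplications by real functions on $L^p(\RR;\HH)$ and the left multiplications by self-adjoint operators on the quaternionic Schatten classes.

\medskip
\noindent\textbf{Theorem H2.} \emph{A right linear operator $A$ on a quaternionic Banach space $X$ is self-adjoint if and only if $x\mapsto(Ax)i$ generates a strongly continuous group of isometries. In this case $A$ has a functional calculus on $C_0(\RR)$ with $\|f(A)\|\le\|f\|_\infty$. If $X$ contains no copy of $c_0$, for instance if $X$ is reflexive, then
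\[
A=\int_\RR\lambda\,dP(\lambda)
\]
for a countably additive spectral measure $P$ consisting of self-adjoint projections.}
\medskip

Thus the quaternionic theory is here strictly stronger than the complex one. Moreover the bounded self-adjoint operators form a Jordan algebra, and commuting self-adjoint operators have a joint calculus.

On Hilbert spaces every group generator has a bounded $H^\infty$-calculus on a strip \cite{BdL94}, and bounded imaginary powers imply a bounded $H^\infty$-calculus \cite{McI86}. Our third result says what takes the place of these theorems on an arbitrary Banach space.

\medskip
\noindent\textbf{Theorem H3.} \emph{Suppose that $x\mapsto(Ax)i$ generates a strongly continuous group. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ has a bounded $H^\infty$-calculus on a horizontal strip;
\item[(ii)] $\im W(A)$ is bounded for some equivalent quaternionic norm;
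\item[(iii)] the problem $v'(t)=(Av(t))a(t)$ is well posed for every continuous $a:[0,1]\to\im\HH$.
\end{itemize}
The infimum of the half-widths of the strips in \emph{(i)} is $\lim_{\ell\to\infty}\ell^{-1}\log M(0,\ell)$.}
\medskip

Every group on a complex Banach space is covered by tensoring with $\HH$.

Several ingredients are borrowed. The factorization in Lemma \ref{L:factor} is the algebraic basis of quantum signal processing \cite{LYC16,Haa19}; we derive it by the division argument for quaternionic polynomials that goes back to Niven \cite{Niv41}. Lemma \ref{L:discrete} is Levitan's periodic approximation. Renorming by a supremum over products is standard for semigroups \cite{EN00} and for switched systems \cite{HS11}. The proof of Corollary \ref{C:jordan} uses Vidav's commutator argument \cite{BD71}. A related phenomenon is the theorem of Blecher, Effros and Zarikian \cite{BEZ02}, by which a norm condition on the columns of an operator space singles out a $C^*$-algebra of multipliers. To our knowledge, Theorems H1--H3 are new.

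\subsection{Structure of the paper}

Section \ref{S:prelim} fixes the algebras and the semigroups under consideration. Section \ref{S:exp} contains two lemmas on scalar exponentials. The general form of Theorem H1 is proved in Section \ref{S:products} and applied to slice regular semigroups in Section \ref{S:regular}. Sections \ref{S:spectral} and \ref{S:strip} contain the general forms of Theorems H2 and H3.

\section{Preliminaries}\label{S:prelim}

As in \cite{GR18}, $\alg$ is a finite dimensional associative real $^*$-algebra with unit, with imaginary sphere $\su_\alg:=\{q: q^c=-q,\ q^2=-1\}$. It carries a submultiplicative norm such that $|r+s\jj|^2=r^2+s^2$ for $r,s\in\RR$ and $\jj\in\su_\alg$. We also assume that
\[
\text{\emph{there are $i,j\in\su_\alg$ with $ij=-ji$.}}
\]
These units span, together with $1$ and $k:=ij$, a copy of $\HH$ with $\su_\HH\subseteq\su_\alg$. The assumptions hold for $\HH$ and for $\RR_n$, $n\ge2$, with the Clifford operator norm. We set $\kappa:=2$ if $\alg=\HH$, and $\kappa:=\dim_\RR\alg$ otherwise.

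Throughout the paper
\[
\text{\emph{$X$ is a Banach right $\alg$-module, with $\|xq\|\le\|x\||q|$ for $x\in X$, $q\in\alg$.}}
\]
An equivalent norm with the same property is called \emph{admissible}. We write $R_qx:=xq$. If $u\in\HH$ and $|u|=1$, then $R_u$ is an isometry. Complex scalars act on $X_i$ through $R_i$, and $\Lin^r(X)$ denotes the algebra of bounded right $\alg$-linear operators.

The letter $\Gamma$ stands for $i\RR$ or for one of the closed sectors
\[
\Gamma_\delta:=\{te^{i\theta}:t\ge0,\ |\theta|\le\delta\},\qquad 0<\delta\le\pi/2 .
\]
We put $\Omega_\Gamma:=\{r+s\jj: r+is\in\Gamma,\ \jj\in\su_\alg\}$.

\begin{Def}
A \emph{slice semigroup on $\Gamma$} is a strongly continuous map $U:\Gamma\to\Lin(X_i)$ such that $U(0)=\Id$, $U(z+w)=U(z)U(w)$, and the operators
\[
C(z):=\tfrac12\big(U(z)+U(\bar z)\big),\qquad S(z):=-\tfrac12R_i\big(U(z)-U(\bar z)\big)
\]
are right linear. For $q=r+s\jj\in\Omega_\Gamma$ we define
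\[
E(q):=C(r+is)+R_\jj S(r+is).
\]
\end{Def}

Since $C(\bar z)=C(z)$ and $S(\bar z)=-S(z)$, the operator $E(q)$ is well defined. We have $E(z)=U(z)$ for $z\in\Gamma$, and
\begin{equation}\label{eq:conj}
E(u^{-1}zu)=R_uU(z)R_u^{-1}\qquad\text{for }z\in\Gamma,\ u\in\HH,\ |u|=1 .
\end{equation}
Every element of $\Omega_\Gamma\cap\HH$ has the form $u^{-1}zu$.

\begin{Example}\label{E:regular}
Let $X$ be two-sided and let $T$ be a right slice regular semigroup of angle $\delta$ in the sense of \cite{GR18}. Then
\[
T(r+s\jj)x=\mathcal T_1(r+is)x+\mathcal T_2(r+is)(\jj x)
\]
for a holomorphic stem function $(\mathcal T_1,\mathcal T_2)$ with values in $\Lin^r(X)$. The map $U:=\mathcal T_1+R_i\mathcal T_2$ is holomorphic with values in $\Lin(X_i)$, and it agrees with $T$ on the positive axis. By the identity theorem it satisfies the semigroup law. Moreover
\[
\mathcal T_1(z)x=\tfrac12\big(T(z)+T(\bar z)\big)x,\qquad \mathcal T_2(z)x=-\tfrac12\big(T(z)-T(\bar z)\big)(ix),
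\]
so $U$ is strongly continuous at $0$ in each smaller sector. Hence $U$ is a slice semigroup on $\Gamma_{\delta'}$ for every $\delta'<\delta$, with $(C,S)=(\mathcal T_1,\mathcal T_2)$.
\end{Example}

\begin{Example}\label{E:group}
Let $A$ be right linear and suppose that $G:=R_iA$ generates a strongly continuous group. Then $U(i\tau):=e^{\tau G}$ is a slice semigroup on $i\RR$. Indeed, every $q\in\alg$ is the sum of $q_+:=(q-iqi)/2$, which commutes with $i$, and $q_-:=(q+iqi)/2$, which anticommutes with $i$. Hence $R_{q_\pm}G=\pm GR_{q_\pm}$ and $R_{q_\pm}e^{\tau G}=e^{\pm\tau G}R_{q_\pm}$. It follows that $C(i\tau)$ and $S(i\tau)$ commute with $R_{q_+}$ and with $R_{q_-}$.
\end{Example}

\section{Noncommutative exponentials}\label{S:exp}

The first lemma says that every complex trigonometric polynomial bounded by $1$ is a component of a product of quaternionic exponentials. No length is wasted: degree $n$ is reached with exponents of total length $n$.

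\begin{Lem}\label{L:factor}
Let $g(\theta)=\sum_{|m|\le n}c_me^{im\theta}$, with $c_m\in\CC$, satisfy $|g|\le1$ on $\RR$. Then there are $u\in\HH$ with $|u|=1$, units $\jj_1,\dots,\jj_{2n}\in\su_\HH$, and a function $\tilde g:\RR\to\CC$ such that
\[
u\,e^{\theta\jj_1/2}\cdots e^{\theta\jj_{2n}/2}=g(\theta)+\tilde g(\theta)j\qquad\forall\theta\in\RR .
\]
\end{Lem}

\begin{proof}
We first show that a polynomial $Q\in\HH[t]$ with $|Q(t)|^2=(1+t^2)^d$ for real $t$ has the form
\begin{equation}\label{eq:Q}
Q(t)=u(1+t\jj_1)\cdots(1+t\jj_d).
\end{equation}
This is clear for $d=0$. For $d\ge1$ write $Q=Q_0(1+t^2)+a+bt$. Then $1+t^2$ divides $|a+bt|^2=|a|^2+2\re(a\bar b)t+|b|^2t^2$, so $|a|=|b|$ and $\re(a\bar b)=0$. Hence $b=a\jj$ for some $\jj\in\su_\HH$, and
\[
Q=\big(Q_0(1-t\jj)+a\big)(1+t\jj).
\]
The first factor has squared modulus $(1+t^2)^{d-1}$, and \eqref{eq:Q} follows by induction.

Now let $|\theta|<\pi$ and $t:=\tan(\theta/2)$. Then $g(\theta)=p(t)/(1+t^2)^n$, where $p(t):=\sum c_m(1+it)^{n+m}(1-it)^{n-m}$. The real polynomial $(1+t^2)^{2n}-|p(t)|^2$ is nonnegative on $\RR$, so it equals $|\tilde p(t)|^2$ for some $\tilde p\in\CC[t]$. Apply \eqref{eq:Q} to $Q:=p+\tilde pj$ with $d=2n$ and divide by $(1+t^2)^n$. Since $(1+t\jj)/\sqrt{1+t^2}=e^{\theta\jj/2}$, the complex component of the product equals $g$ for $|\theta|<\pi$. By analyticity it equals $g$ everywhere.
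\end{proof}

For a finite complex measure $\mu$ on $\RR$ put $\hat\mu(\lambda):=\int e^{i\tau\lambda}d\mu(\tau)$. The symbol $\|\cdot\|_\infty$ denotes the supremum over $\RR$. We also set $\Lambda(t):=\max\{1-|t|,0\}$.

\begin{Lem}\label{L:discrete}
Let $\mu$ be a complex measure on $[-\ell,\ell]$, $\ell>0$. There are measures $\mu_n$ on $(\ell/n)\ZZ\cap[-\ell,\ell]$ such that $\|\hat\mu_n\|_\infty\le\|\hat\mu\|_\infty$, and $\int\psi\,d\mu_n\to\int\psi\,d\mu$ for every continuous $\psi:[-\ell,\ell]\to X_i$.
\end{Lem}

\begin{proof}
Let $h:=\ell/n$, and let $\psi_n(\tau):=\sum_m\Lambda(\tau/h-m)\psi(mh)$ be the piecewise linear interpolant of $\psi$. Define $\mu_n$ by $\int\psi\,d\mu_n:=\int\psi_n\,d\mu$. The convergence is clear.

For $\psi(\tau)=e^{i\tau\lambda}$, the function $e^{-i\tau\lambda}\psi_n(\tau)$ is Lipschitz and $h$-periodic, and it equals $1$ at $0$. Its Fourier coefficients are
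\[
c_m=\int_\RR\Lambda(t)e^{-it(h\lambda+2\pi m)}dt\ge0 .
\]
Hence $\sum c_m=1$ and $\hat\mu_n(\lambda)=\sum_mc_m\hat\mu(\lambda+2\pi m/h)$, which gives the bound.
\end{proof}

\section{Products at noncommuting times}\label{S:products}

In this section
\[
\text{\emph{$U$ is a slice semigroup on $\Gamma$, and $r,\ell\ge0$ satisfy $r+i\ell\in\Gamma$.}}
\]

\subsection{The semigroup law for arbitrary times}

Let $\Be_\ell$ be the space of the functions $g=\hat\mu$, with $\mu$ a complex measure on $[-\ell,\ell]$. For such $g$ we define, in the strong sense,
\[
\Phi_r(g):=\int U(r+i\tau)\,d\mu(\tau).
\]
This is the operator written $e^{rA}g(A)$ in the introduction. By Fubini's theorem, $\Phi_{r+r'}(gg')=\Phi_r(g)\Phi_{r'}(g')$. If $g$ is real valued, then $\mu=\alpha+i\beta$ with $\alpha$ real and even, $\beta$ real and odd. In that case
\begin{equation}\label{eq:real}
\Phi_r(g)=\int C(r+i\tau)\,d\alpha(\tau)-\int S(r+i\tau)\,d\beta(\tau)\in\Lin^r(X).
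\end{equation}

Let $(e_a)$ be a real basis of $\alg$. Denote by $\Be_\ell(\alg)$ the space of the functions $F=\sum_af_ae_a$ with real valued $f_a\in\Be_\ell$, and put
\[
\Phi_r(F):=\sum_aR_{e_a}\Phi_r(f_a).
\]
This does not depend on the basis, and it agrees with the previous definition for complex valued $F$. By \eqref{eq:real},
\begin{equation}\label{eq:mult}
\Phi_{r+r'}(FF')=\Phi_{r'}(F')\,\Phi_r(F).
\end{equation}
Clearly $\Phi_0(q)=R_q$ for constants, and $E(r+s\jj)=\Phi_r(F)$ for $F(\lambda)=e^{\lambda s\jj}$. Therefore, for arbitrary $q_1,\dots,q_n\in\Omega_\Gamma$,
\begin{equation}\label{eq:newlaw}
E(q_n)\cdots E(q_1)=\Phi_r\big(e^{\lambda\im q_1}\cdots e^{\lambda\im q_n}\big),\qquad r=\sum_m\re q_m .
\end{equation}
If $p,q$ commute and $p+q\in\Omega_\Gamma$, this gives $E(p)E(q)=E(p+q)$.

\subsection{The norm of the products}

Define, with values in $[0,\infty]$,
\begin{align*}
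M(r,\ell)&:=\sup\Big\{\|E(q_n)\cdots E(q_1)\|:\ n\ge1,\ q_m\in\Omega_\Gamma,\ \sum\re q_m=r,\ \sum|\im q_m|\le\ell\Big\},\\
N(r,\ell)&:=\sup\big\{\|\Phi_r(g)\|:\ g\in\Be_\ell,\ \|g\|_\infty\le1\big\}.
\end{align*}
Let $M_\HH(r,\ell)$ be the first supremum restricted to $q_m\in\HH$.

\begin{Thm}\label{T:main}
We have $N(r,\ell)\le M_\HH(r,\ell)\le M(r,\ell)\le\kappa N(r,\ell)$. Moreover
\begin{equation}\label{eq:upper}
\|\Phi_r(F)\|\le\kappa N(r,\ell)\|F\|_\infty\qquad\forall F\in\Be_\ell(\alg).
\end{equation}
\end{Thm}

\begin{proof}
By Auerbach's lemma we can choose $(e_a)$ so that the basis vectors and the coordinate functionals have norm $1$. This gives \eqref{eq:upper} with the constant $\dim_\RR\alg$. If $\alg=\HH$, write $F=g+\tilde gj$ with $g,\tilde g$ complex valued. Then $\Phi_r(F)=\Phi_r(g)+R_j\Phi_r(\tilde g)$, which gives the constant $2$. The function in \eqref{eq:newlaw} is bounded by $1$, so $M\le\kappa N$.

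It remains to prove $N\le M_\HH$. This is trivial for $\ell=0$, so let $\ell>0$ and take $g\in\Be_\ell$ with $\|g\|_\infty\le1$. By Lemma \ref{L:discrete} and the lower semicontinuity of the norm under strong limits, we may assume that
\[
g(\lambda)=\sum_{|m|\le n}c_me^{imh\lambda},\qquad h=\ell/n .
\]
Lemma \ref{L:factor}, with $\theta=h\lambda$, gives
\[
u\,e^{\lambda h\jj_1/2}\cdots e^{\lambda h\jj_{2n}/2}=g(\lambda)+\tilde g(\lambda)j ,
\]
and necessarily $\tilde g\in\Be_\ell$. The times $q_m:=(r+\ell\jj_m)/(2n)$ belong to $\Omega_\Gamma\cap\HH$, with $\sum\re q_m=r$ and $\sum|\im q_m|=\ell$. By \eqref{eq:mult} and \eqref{eq:newlaw},
\[
V:=E(q_{2n})\cdots E(q_1)R_u=\Phi_r(g)+R_j\Phi_r(\tilde g).
\]
The first summand commutes with $R_i$ and the second anticommutes with it. Hence $\Phi_r(g)=(V-R_iVR_i)/2$, and $\|\Phi_r(g)\|\le\|V\|\le M_\HH(r,\ell)$.
\end{proof}

\begin{Cor}\label{C:renorm}
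Let $c\ge0$. If $\|U(z)\|\le e^{c|\im z|}$ on $\Gamma$, then $N(r,\ell)\le e^{c\ell}$. In general the following statements are equivalent.
\begin{itemize}
\item[(i)] $e^{-c\ell}M(r,\ell)$ is bounded.
\item[(ii)] $e^{-c\ell}N(r,\ell)$ is bounded.
\item[(iii)] For some admissible norm, $\|U(z)\|\le e^{c|\im z|}$ on $\Gamma$.
\end{itemize}
\end{Cor}

\begin{proof}
If $\|U(z)\|\le e^{c|\im z|}$, then $M_\HH(r,\ell)\le e^{c\ell}$ by \eqref{eq:conj}. Theorem \ref{T:main} now gives the first assertion, and with it (iii)$\Rightarrow$(ii). It also gives (i)$\Leftrightarrow$(ii). If (ii) holds, put
\[
\|x\|_*:=\sup\big\{e^{-c\ell}\|\Phi_r(F)x\|:\ r,\ell\ge0,\ r+i\ell\in\Gamma,\ F\in\Be_\ell(\alg),\ \|F\|_\infty\le1\big\}.
\]
This norm dominates $\|\cdot\|$, and it is equivalent to $\|\cdot\|$ by \eqref{eq:upper}. By \eqref{eq:mult}, $\|xq\|_*\le\|x\|_*|q|$ and $\|U(z)x\|_*\le e^{c|\im z|}\|x\|_*$.
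\end{proof}

\section{Slice regular semigroups}\label{S:regular}

Recall from \cite{GR18} that a slice regular semigroup of angle $\delta$ is called bounded if it is bounded on every spherical sector of smaller angle.

\begin{Thm}\label{T:interior}
Let $T$ be a bounded right slice regular semigroup of angle $\delta$, and let $0<\delta'<\delta$. Then the products $E(q_n)\cdots E(q_1)$, with $n\ge1$ and $q_m\in\Omega_{\Gamma_{\delta'}}$, are uniformly bounded.
\end{Thm}

\begin{proof}
By Theorem \ref{T:main} it suffices to bound $N(r,\ell)$ for $r>0$ and $\ell\le r\tan\delta'$. Fix $\delta''\in(\delta',\delta)$ and a smooth function $\chi$ which equals $1$ for $|\sigma|\le\tan\delta'$ and vanishes for $|\sigma|\ge\tan\delta''$. Put $Z_r(\sigma):=\chi(\sigma)U(r+ir\sigma)$.

By Cauchy's estimates, $Z_r$ and $Z_r''$ are bounded in norm, uniformly in $r$. Fourier inversion gives
\[
Z_r(\sigma)=\int_\RR H_r(\lambda)e^{i\sigma\lambda}d\lambda,\qquad\|H_r(\lambda)\|\le\frac K{1+\lambda^2},
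\]
with $K$ independent of $r$. For $g=\hat\mu\in\Be_\ell$ we obtain
\[
\Phi_r(g)=\int Z_r(\tau/r)\,d\mu(\tau)=\int_\RR H_r(\lambda)g(\lambda/r)\,d\lambda .
\]
Hence $N(r,\ell)\le\pi K$.
\end{proof}

\begin{Rem}\label{R:slice}
The same bounds govern the slice products of \cite{GR18}. For a constant $B\in\Lin^r(X)$ one has
\[
(T\odot B)(r+s\jj)=C(r+is)B+S(r+is)B\jj,\qquad (Bq)x:=B(qx).
\]
Put $\Pi_0:=\Id$ and $\Pi_m:=(T\odot\Pi_{m-1})(q_m)$. By induction, $\Pi_n=\sum_a\Phi_r(f_a)e_a$, where $\sum_af_ae_a$ is the function in \eqref{eq:newlaw}. Therefore $\|\Pi_n\|\le\kappa N(r,\ell)$.

Conversely, let $q_m\in\HH$ and use the basis $1,i,j,k$. Conjugate all the $q_m$ by $1,i,j,k$ in turn. Signed averages of the four resulting slice products isolate each term $\Phi_r(f_a)e_a$. Thus $M_\HH(r,\ell)$ is at most $4$ times the supremum of the corresponding norms $\|\Pi_n\|$.
\end{Rem}

\begin{Rem}\label{R:complex}
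Complex semigroups fit into this framework. Let $V$ be a strongly continuous semigroup on $\Gamma$, acting on a complex Banach space $Y$. Give $X:=Y\otimes_\RR\HH$ the projective tensor norm, which makes it a Banach two-sided $\HH$-module, and put
\[
C(z):=\frac{V(z)+V(\bar z)}2\otimes1,\qquad S(z):=\frac{V(z)-V(\bar z)}{2i}\otimes1 ,
\]
where the fractions are computed in $\Lin(Y)$. Then $U:=C+R_iS$ is a slice semigroup. For real valued $g=\hat\mu$, formula \eqref{eq:real} gives $\Phi_r(g)=\big(\int V(r+i\tau)\,d\mu(\tau)\big)\otimes1$. Splitting into real and imaginary parts, we see that $N(r,\ell)$ agrees, up to a factor $2$, with the same supremum computed for $V$ on $Y$. If $V$ is bounded on $\Gamma_\delta$ and holomorphic in its interior, then $(C,S)$ is the stem function of a slice regular semigroup of angle $\delta$.
\end{Rem}

A bounded semigroup on $\Gamma$ is always contractive for some equivalent complex norm. By Corollary \ref{C:renorm}, the next result shows that this is false for admissible norms, and that Theorem \ref{T:interior} does not extend to $\delta'=\delta$.

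\begin{Prop}
Let $\alg=\HH$ and $0<\delta\le\pi/2$. There is a slice regular semigroup of angle $\delta$ which extends to a bounded slice semigroup on $\Gamma_\delta$, but for which $M$ is unbounded.
\end{Prop}

\begin{proof}
Let $Y$ be the disc algebra and $(V(z)y)(\xi):=y\big(\exp(-ie^{-i\delta}z)\,\xi\big)$. This is a strongly continuous contraction semigroup on $\Gamma_\delta$, holomorphic in the interior. We have $V(z)\xi^n=e^{z\lambda_n}\xi^n$ with $\lambda_n:=-ine^{-i\delta}$, and $V(te^{i\delta})$ is a rotation. Define $U$ as in Remark \ref{R:complex}, and suppose that $M$, hence $N$, is bounded.

Let $\nu$ be a measure on $[0,2t\sin\delta]$ and $g(\lambda):=\int e^{-i\tau\lambda}d\nu(\tau)$. Then
\[
\Big\|\int V(te^{i\delta}-i\tau)\,d\nu(\tau)\Big\|\le K\|g\|_\infty ,
\]
with $K$ independent of $t$ and $\nu$. Removing the rotation and evaluating at $\xi=1$, we get
\begin{equation}\label{eq:disc}
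\Big|\sum_{n\ge1}g(\lambda_n)a_n\Big|\le K\|g\|_\infty\Big\|\sum_{n\ge1}a_n\xi^n\Big\|_Y
\end{equation}
for all finite sums. Since $\im\lambda_n\le0$, truncation extends \eqref{eq:disc} to all finite measures $\nu$ on $[0,\infty)$.

Take for $\nu$ the multiple of $\tau^{\eps-i-1}e^{-\eps\tau}d\tau$ for which $g(\lambda)=(\eps+i\lambda)^{i-\eps}$. Then $\|g\|_\infty\le\eps^{-\eps}e^{\pi/2}$, and $g(\lambda_n)\to e^\delta n^i$ as $\eps\to0$. By \eqref{eq:disc} and the Hahn--Banach theorem, there is a measure $\sigma$ on the unit circle with $\int\xi^nd\sigma=n^i$ for $n\ge1$. The Ces\`aro means of these integrals tend to $\sigma(\{1\})$. But $m^{-1}\sum_{n\le m}n^i=m^i/(1+i)+o(1)$ has no limit, a contradiction.
\end{proof}

\section{Self-adjoint operators}\label{S:spectral}

From now on
\[
\text{\emph{$A$ is a densely defined right linear operator on $X$, and $G:=R_iA$.}}
\]
The numerical range $W(A)$ is defined by \eqref{eq:W}, with $\HH$-valued functionals, and self-adjointness is defined as in the introduction.

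\begin{Lem}\label{L:LP}
Let $s>c\ge0$. The operator $G$ generates a strongly continuous group with $\|e^{\tau G}\|\le e^{c|\tau|}$ if and only if $|\im w|\le c$ for all $w\in W(A)$ and $s^2\Id+A^2$ is onto.
\end{Lem}

\begin{proof}
The map $\varphi\mapsto\psi:=\re\varphi$ is an isometric bijection from the bounded right $\HH$-linear functionals onto the real dual of $X$. Its inverse is
\[
\varphi(x)=\psi(x)-\psi(xi)i-\psi(xj)j-\psi(xk)k .
\]
Norming functionals correspond to norming functionals, and $\psi(Gx)=\re(\varphi(Ax)i)$. Replacing $x,\varphi$ by $xu,u^{-1}\varphi$, with $u\in\HH$ and $|u|=1$, shows that $W(A)$ is invariant under $w\mapsto u^{-1}wu$. Hence the bound on $\im W(A)$ holds exactly when $|\psi(Gx)|\le c$ for all unit vectors $x\in D(A)$ and all their real norming functionals $\psi$. Moreover $s^2\Id+A^2=(s\Id\mp G)(s\Id\pm G)$. The claim now follows from the Lumer--Phillips theorem and its converse \cite[Section II.3]{EN00}, applied to $\pm G-c\Id$.
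\end{proof}

When $G$ generates a group, we use the notation of Section \ref{S:products} for the slice semigroup of Example \ref{E:group}. Let $\Rb:=\RR\cup\{\infty\}$.

\begin{Thm}\label{T:spectral}
The operator $A$ is self-adjoint if and only if $G$ generates a strongly continuous group of isometries. In this case the following assertions hold.
\begin{itemize}
\item[(a)] There is a unique contractive unital homomorphism $f\mapsto f(A)$ from $C(\Rb;\CC)$ to $\Lin(X_i)$ such that $f(A)=\int b(\tau)e^{\tau G}d\tau$ whenever $f(\lambda)=\int b(\tau)e^{i\tau\lambda}d\tau$ with $b\in L^1(\RR)$. If $f$ is real valued, then $f(A)$ is right linear and self-adjoint.
\item[(b)] For $F=f_0+f_1i+f_2j+f_3k\in C(\Rb;\HH)$, the operator
\[
F(A):=f_0(A)+R_if_1(A)+R_jf_2(A)+R_kf_3(A)
\]
satisfies $\|F(A)\|\le\|F\|_\infty$.
\item[(c)] If $X$ contains no isomorphic copy of $c_0$, there is a spectral measure $P$ on the Borel sets of $\RR$, countably additive in the strong topology, whose values are self-adjoint projections in $\Lin^r(X)$, such that
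\[
e^{\tau G}=\int_\RR e^{i\tau\lambda}dP(\lambda),\qquad Ax=\lim_{n\to\infty}\int_{[-n,n]}\lambda\,dP(\lambda)x .
\]
The domain $D(A)$ consists exactly of the vectors for which the limit exists.
\end{itemize}
\end{Thm}

\begin{proof}
The equivalence is Lemma \ref{L:LP} with $c=0$ and $s=1$.

(a) By Corollary \ref{C:renorm}, $\|\Phi_0(g)\|\le\|g\|_\infty$ for all $g\in\bigcup_\ell\Be_\ell$. The functions $z+\int b(\tau)e^{i\tau\lambda}d\tau$, with $z\in\CC$ and $b\in L^1(\RR)$ compactly supported, form a dense subalgebra of $C(\Rb;\CC)$. So $\Phi_0$ extends from this subalgebra by continuity, and the formula for general $b$ follows by truncation. If $f$ is real, then $f(A)$ is right linear by \eqref{eq:real}. Moreover $\exp(\tau R_if(A))=(e^{i\tau f})(A)$ is a contraction for every real $\tau$, so $f(A)$ is self-adjoint.

(b) The map $F\mapsto F(A)$ is bounded and reverses products, as in \eqref{eq:mult}. Let $H=h_1i+h_2j+h_3k\in C(\Rb;\im\HH)$. By (a) and \eqref{eq:conj}, each of $R_ih_1(A)$, $R_jh_2(A)$, $R_kh_3(A)$ generates a group of isometries. By Lie's product formula so does their sum. Hence $(e^H)(A)=\exp(H(A))$ is an isometry.

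If $F$ omits the half-line $(-\infty,0]$, then $F=|F|e^H$ for such an $H$, and (a) gives $\|F(A)\|\le\|F\|_\infty$. These functions $F$ are dense. Indeed, if $F$ is a smooth curve on the circle $\Rb$, then $(-\infty,0]-F(\Rb)$ is a null set in $\HH$, so $F+w$ omits the half-line for almost every $w\in\HH$.

(c) We follow the usual passage from a continuous calculus to a spectral measure (cf.\ \cite{DdL94}). By theorems of Pe\l czy\'nski and of Bartle, Dunford and Schwartz \cite[Section VI.2]{DU77}, an operator from $C(\Rb;\CC)$ into a space not containing $c_0$ is weakly compact. It is then the integral against a unique countably additive Borel vector measure, whose semivariation is the norm of the operator.

Apply this to $f\mapsto f(A)x$ for each $x$. We obtain a contractive extension of the calculus to bounded Borel functions, under which bounded pointwise convergence of sequences becomes strong convergence. Multiplicativity, and right linearity for real $f$, are preserved by such limits, so they hold for Borel functions. Thus $P(B):=1_B(A)$ is a spectral measure on $\Rb$. Its values are self-adjoint by the argument in (a).

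Let $\rho(\lambda):=(1-i\lambda)^{-1}$. By (a), $\rho(A)=(\Id-G)^{-1}$. This operator is injective and $\rho(A)P(\{\infty\})=0$, so $P(\{\infty\})=0$. Also by (a), $e^{\tau G}\rho(A)=(e^{i\tau\lambda}\rho)(A)$. Since $\rho(A)$ has dense range, the formula for $e^{\tau G}$ follows.

Finally, $P_n:=P([-n,n])$ equals $\rho(A)\big((1-i\lambda)1_{[-n,n]}\big)(A)$. So $P_n$ maps $X$ into $D(A)$, and $AP_n=\int_{[-n,n]}\lambda\,dP$. The projections $P_n$ commute with $\rho(A)$ and tend strongly to $\Id$. Hence $AP_nx=P_nAx\to Ax$ for $x\in D(A)$. Conversely, if $AP_nx$ converges, then $x\in D(A)$ because $A$ is closed.
\end{proof}

\begin{Rem}
(i) The hypothesis in (c) cannot be dropped. Multiplication by $\lambda$ on $C([0,1];\HH)$ is self-adjoint, and its spectral projections would have to be multiplications by indicator functions.

(ii) The theorem has a converse. If $G$ generates a group and $\|\Phi_0(g)\|\le K\|g\|_\infty$ on $\bigcup_\ell\Be_\ell$, then $A$ is self-adjoint for an admissible norm, by Corollary \ref{C:renorm}.

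(iii) If $F_1,F_2\in C(\Rb;\HH)$ and $|F_1|\le|F_2|$, then $\|F_1(A)x\|\le\|F_2(A)x\|$ for all $x$. To see this, apply (b) to $H_\eps:=\overline{F_2}F_1/(|F_2|^2+\eps)$ and note that $F_2H_\eps\to F_1$ uniformly. So each cyclic subspace is the completion of a space of $\HH$-valued functions under a lattice norm, and the calculus acts on it by multiplication.
\end{Rem}

On a complex Banach space, the square of an operator with real numerical range need not have real numerical range \cite{BD71}. Here the situation is different.

\begin{Cor}\label{C:jordan}
If $A,B\in\Lin^r(X)$ are self-adjoint, then so are $A+B$ and $AB+BA$. If $A_1,\dots,A_d$ are possibly unbounded self-adjoint operators whose groups commute, then $f_1\otimes\dots\otimes f_d\mapsto f_1(A_1)\cdots f_d(A_d)$ extends to a contractive homomorphism from $C(\Rb^{\,d};\CC)$ to $\Lin(X_i)$.
\end{Cor}

\begin{proof}
By the product formulas for sums and commutators, the bounded generators of groups of isometries form a Lie algebra. By \eqref{eq:conj}, a bounded right linear operator $B$ is self-adjoint exactly when $R_\jj B$ lies in this Lie algebra for one, and then for every, $\jj\in\su_\HH$. The first assertion follows, since
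\[
[R_iA,R_jB]=-R_k(AB+BA).
\]

Consequently the commutative real algebra generated by the operators $f(A_m)$, with $f$ real, consists of self-adjoint operators. These are Hermitian on $X_i$, in the sense that $i$ times each of them generates isometries. By the Vidav--Palmer theorem \cite{BD71}, a unital complex Banach algebra in which the Hermitian elements have dense complex span is isometrically a $C^*$-algebra. So in the closed subalgebra of $\Lin(X_i)$ generated by the $f(A_m)$, the norm is the supremum over characters. Each character, composed with $f\mapsto f(A_m)$, is evaluation at a point of $\Rb$. This gives the bound on sums of elementary tensors, which are dense.
\end{proof}

\section{The $H^\infty$-calculus and the Cauchy problem}\label{S:strip}

In this section
\[
\text{\emph{$G=R_iA$ generates a strongly continuous group.}}
\]
We say that $A$ has a \emph{bounded $H^\infty$-calculus on the strip of half-width $\omega>0$} if, for some $K$,
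\begin{equation}\label{eq:Hinf}
\|\Phi_0(g)\|\le K\sup_{|\im\lambda|<\omega}|g(\lambda)|\qquad\forall g\in\bigcup_\ell\Be_\ell .
\end{equation}
Let $\omega_\infty(A)\in[0,\infty]$ be the infimum of these $\omega$. By the convergence lemma of \cite[Chapter 5]{Haa06}, this is the usual $H^\infty$-type of $A$ as a strip type operator on $X_i$.

Let $a:[0,1]\to\alg$ be integrable, with values in $\RR\su_\alg$, and consider
\begin{equation}\label{eq:CP}
v'(t)=(Av(t))\,a(t),\qquad v(0)=x .
\end{equation}
Denote by $\mathcal E$ the submodule of the vectors $x$ with $\sum_n\|A^nx\|t^n/n!<\infty$ for all $t>0$. It is dense, because it contains the Gaussian averages of the orbits of the group. For $x\in\mathcal E$, problem \eqref{eq:CP} is solved by
\[
v_x(t):=\sum_{n\ge0}(A^nx)s_n(t),\qquad s_0:=1,\quad s_{n+1}(t):=\int_0^ts_n(\sigma)a(\sigma)\,d\sigma .
\]
The series converges because $|s_n(t)|\le\|a\|_{L^1}^n/n!$. We call \eqref{eq:CP} \emph{well posed} if there is $K$ such that $\|v_x(t)\|\le K\|x\|$ for all $x\in\mathcal E$ and $t\in[0,1]$.

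\begin{Thm}\label{T:strip}
We have
\begin{equation}\label{eq:type}
\omega_\infty(A)=\lim_{\ell\to\infty}\frac{\log M(0,\ell)}\ell=\inf\ \sup_{w\in W(A)}|\im w| ,
\end{equation}
where the infimum is taken over all admissible norms. Moreover the following statements are equivalent.
\begin{itemize}
\item[(i)] $\omega_\infty(A)<\infty$.
\item[(ii)] Problem \eqref{eq:CP} is well posed for every integrable $a:[0,1]\to\RR\su_\alg$.
\item[(iii)] Problem \eqref{eq:CP} is well posed for every continuous $a:[0,1]\to\im\HH$.
\end{itemize}
\end{Thm}

\begin{proof}
The function $M(0,\cdot)\ge1$ is nondecreasing. It is also submultiplicative, because a factor $E(s\jj)$ can be split at any point. So the limit $L$ in \eqref{eq:type} exists, and $L=\infty$ only if $M(0,\ell)=\infty$ for all $\ell>0$. The second equality in \eqref{eq:type} follows from Corollary \ref{C:renorm} and Lemma \ref{L:LP}.

Assume \eqref{eq:Hinf}. By the Phragm\'en--Lindel\"of principle, $|g(\lambda)|\le e^{\ell|\im\lambda|}\|g\|_\infty$ for $g\in\Be_\ell$. Hence $N(0,\ell)\le Ke^{\omega\ell}$, and Theorem \ref{T:main} gives $L\le\omega$.

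Conversely, let $L<c<\omega$, so that $N(0,\ell)\le K_1e^{c\ell}$ by Theorem \ref{T:main}. Let $g=\hat\mu$, where $\mu$ has compact support and $|g|\le1$ on the strip. Write $\mu=\sum_{m\in\ZZ}\mu_m$ with $d\mu_m(\tau):=\Lambda(\tau-m)\,d\mu(\tau)$. The functions $\Lambda(\tau)e^{\mp\omega\tau}$ are Lipschitz with compact support, so they equal $\int b_\pm(\xi)e^{i\tau\xi}d\xi$ with $b_\pm\in L^1(\RR)$. Choosing the sign so that $\pm m\ge0$, we get
\[
\hat\mu_m(\lambda)=e^{-\omega|m|}\int_\RR b_\pm(\xi)\,e^{-im\xi}\,g(\lambda+\xi\mp i\omega)\,d\xi .
\]
Thus $\|\hat\mu_m\|_\infty\le K_2e^{-\omega|m|}$, where $K_2$ depends only on $\omega$. Since $\hat\mu_m\in\Be_{|m|+1}$,
\begin{equation}\label{eq:const}
\|\Phi_0(g)\|\le K_1K_2\sum_{m\in\ZZ}e^{c(|m|+1)-\omega|m|}<\infty .
\end{equation}
This proves \eqref{eq:type}.

We turn to the Cauchy problem. For $y\in\mathcal E$ we have $E(s\jj)y=\sum_n(A^ny)(s\jj)^n/n!$. Suppose that $a=b\jj$ on $[t_0,t_1]$, with $b$ real valued and $\jj$ fixed. Then, over that interval, the series $\sum_n\lambda^ns_n(t)$ is multiplied on the right by $\exp\big(\lambda\jj\int_{t_0}^{t_1}b\big)$. Comparing coefficients, we obtain
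\begin{equation}\label{eq:step}
v_x(t_1)=E\Big(\jj\int_{t_0}^{t_1}b(t)\,dt\Big)v_x(t_0).
\end{equation}

(i)$\Rightarrow$(ii). If $a$ is a step function, \eqref{eq:step} gives $\|v_x(t)\|\le M(0,\|a\|_{L^1})\|x\|$. Step functions with values in $\RR\su_\alg$ are dense among the coefficients in (ii), and $v_x(t)$ depends continuously on $a\in L^1$. So in general $\|v_x(t)\|\le M(0,\|a\|_{L^1}+1)\|x\|$, and this constant is finite by \eqref{eq:type}.

The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that $\omega_\infty(A)=\infty$. By \eqref{eq:type} and Theorem \ref{T:main}, $M_\HH(0,\ell)=\infty$ for all $\ell>0$. For each $m\ge1$ choose $q_1,\dots,q_n\in\im\HH\setminus\{0\}$, depending on $m$, with $\sum|q_l|\le4^{-m}$ and $\|E(q_n)\cdots E(q_1)\|>m$.

Divide $I_m:=[1-2^{-m},1-2^{-m-1}]$ into $2n$ intervals, with lengths proportional to the moduli of $q_1,\dots,q_n,-q_n,\dots,-q_1$. On each interval let $a$ be the corresponding quaternion times a tent function which has integral $1$ and vanishes at the endpoints. Then $|a|\le8\cdot2^{-m}$ on $I_m$. Setting $a:=0$ elsewhere, we obtain a continuous function on $[0,1]$. By \eqref{eq:step}, $v_x$ equals $x$ at the endpoints of every $I_m$, and it equals $E(q_n)\cdots E(q_1)x$ at the midpoint. Since $\mathcal E$ is dense, the problem is not well posed.
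\end{proof}

\begin{Rem}
(i) Suppose that $|\im w|\le c$ on $W(A)$ for the given norm. Then Lemma \ref{L:LP} and Corollary \ref{C:renorm} allow $K_1=1$ in \eqref{eq:const}. So \eqref{eq:Hinf} holds for every $\omega>c$, with a constant that depends only on $c$ and $\omega$, and not on the space.

(ii) By Remark \ref{R:complex}, the theorem applies to every group on a complex Banach space. Take for example the imaginary powers $B^{i\tau}$ of a sectorial operator $B$, assumed to form a strongly continuous group. The calculus of $B$ on sectors is the calculus of $\log B$ on strips \cite[Chapter 5]{Haa06}. Hence $B$ has a bounded $H^\infty$-calculus if and only if the products $B^{q_n}\cdots B^{q_1}$ of its \emph{quaternionic} imaginary powers $B^q:=E(q)$ are $O(e^{c\sum|q_m|})$ for some $c<\pi$. The infimum of these $c$ is then the $H^\infty$-angle of $B$.
\end{Rem}

We end with the example from which the introduction started.

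\begin{Example}
Let $X:=L^p(\RR;\HH)$, $1\le p<\infty$, and $Av:=i\,\partial_yv$. The group $e^{\tau G}$ translates the $\CC$-valued and the $\CC j$-valued components in opposite directions, so it is bounded. On the first component, $\Phi_0(\hat\mu)$ is the convolution with $\mu$.

For $n=2^m$ there are Rudin--Shapiro signs $\eps_1,\dots,\eps_n$ such that $\mu:=(2n)^{-1/2}\sum_l\eps_l\delta_{l/n}$ satisfies $\|\hat\mu\|_\infty\le1$ \cite{Rud59}. Testing on functions supported in an interval of length $1/n$, and using duality, we find
\[
\|\Phi_0(\hat\mu)\|\ge2^{-1/2}\,n^{|1/p-1/2|}.
\]
So for $p\neq2$ no admissible norm makes $A$ self-adjoint, although the group is isometric for an equivalent complex norm.

The proof of Theorem \ref{T:main} provides products, independent of $p$, whose norms satisfy the same lower bound. Dilations in $y$ show that these norms do not change when all the times are multiplied by the same positive number. In the last part of the proof of Theorem \ref{T:strip} we can therefore use smooth bumps and shrink the times on $I_m$ until $\|a\|_{C^m(I_m)}\le2^{-m}$. This gives $a\in C^\infty([0,1];\im\HH)$ such that
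\[
\partial_tv=i\,(\partial_yv)\,a(t)
\]
is not well posed in $L^p$ for any finite $p\ne2$. This is a real symmetric hyperbolic $4\times4$ system in one space dimension, with smooth coefficients. Each of the systems obtained by freezing $t$ is well posed in every $L^p$.
\end{Example}

\end{document}
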